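\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{float}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\PCSM}{\textsc{(PCSM)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\boldsymbol{\omega}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof of the Tight Approximation for Submodular Maximization with Mixed Packing and Covering Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

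\begin{document}
\maketitle

\begin{abstract}
Mizrachi, Schwartz, Spoerhase and Uniyal showed that a monotone submodular function can be maximized within a factor of $1-1/\e-\eps$ under a constant number of packing and covering constraints, with the packing constraints met exactly and the covering constraints met up to a factor of $1-\eps$.
We give a short proof of this theorem.
The algorithm guesses a few elements, runs the continuous greedy algorithm, and samples independently until the sample fits.
It neither looks for elements that are large in a packing constraint nor repairs the sample.
The reason this works is that, by the inequalities of Markov and Harris, a slightly scaled down sample satisfies all packing constraints with constant probability, whatever the sizes of the elements.
As a by-product, the exponent of the running time drops from $O(\eps^{-4})$ to $O(\eps^{-2}\log(1/\eps))$.
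\end{abstract}

\section{Introduction}\label{sec:intro}

A function $f:2^{\cN}\to\R_+$ on a ground set $\cN=\{1,\dots,n\}$ is \emph{submodular} if the gain $f(A\cup\{\ell\})-f(A)$ from an element $\ell\notin A$ can only shrink as $A$ grows.
It is \emph{monotone} if all such gains are non-negative.
Functions of this kind measure the quality of a selection in many applications.
In document summarization, for example, they measure how well a set of sentences represents a text \cite{LB11}.
A limit on the length of the summary is then a packing constraint, and a demand that some topic receive enough attention is a covering constraint.

This paper is about \textsc{Packing-Covering Submodular Maximization} \PCSM, introduced by Mizrachi, Schwartz, Spoerhase and Uniyal \cite{MSSU19}.
An instance consists of a monotone submodular function $f$ and two non-negative matrices $\bP\in\R_+^{p\times n}$ and $\bC\in\R_+^{c\times n}$, and the problem is
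\begin{equation}\label{eq:problem}
\max\left\{f(S): S\subseteq\cN,\ \bP\one_S\le\one_p,\ \bC\one_S\ge\one_c\right\}.
\end{equation}
Here $\one_S$ is the characteristic vector of $S$, and $\one_p,\one_c$ are all-ones vectors.
As in \cite{MSSU19}, the instance is promised to be feasible.
We fix an optimal solution $O$ throughout.

The case $c=0$ has a long history.
The ratio $1-1/\e$ was obtained by Nemhauser {\em et al.} \cite{NWF78} for a cardinality constraint and by Sviridenko \cite{S04} for one knapsack constraint.
Kulik {\em et al.} \cite{KST13} reached $1-1/\e-\eps$ for any constant $p$, and Chekuri {\em et al.} \cite{CVZ10} did so with an additional matroid constraint.
The same ratio for constant $p$ and $c$ is the main theorem of \cite{MSSU19}, and we know of no other proof of it.
Adamczyk {\em et al.} \cite{AAMPZ26} recently treated mixed constraints together with several matroids, assuming that the coefficients are small compared to the right-hand sides.

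\vspace{5pt}
\noindent{\bf Our Results:}
We give a new proof of the main theorem of \cite{MSSU19}, in the following form.

\begin{theorem}\label{thm:main}
Let $p$ and $c$ be constants and let $0<\eps\le 1/2$.
There is a randomized algorithm for \PCSM{} with running time $n^{O(\eps^{-2}\log(1/\eps))}$ that, with probability at least $1/2$, returns a set $S\subseteq\cN$ such that
$(1)$~$f(S)\ge(1-1/\e-\eps)f(O)$; and
$(2)$~$\bP\one_S\le\one_p$ and $\bC\one_S\ge(1-\eps)\one_c$.
It never returns a set that violates~$(2)$.
\end{theorem}

\noindent Four remarks put Theorem~\ref{thm:main} in context.
\begin{enumerate}
\item The guarantees are exactly those of \cite{MSSU19}, and repetition raises the success probability as usual.
The proof is new, and the exponent is smaller: the analysis in \cite{MSSU19} enumerates sets of size $\Theta(\eps^{-4})$.
\item There is little room to strengthen the statement.
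Polynomially many value queries cannot beat $1-1/\e$ \cite{NW78}.
Meeting all constraints exactly is NP-hard, and a running time of $n^{o(1/\eps)}$ would contradict the exponential time hypothesis \cite{MSSU19}.
\item For $c=0$ we recover the result of Kulik {\em et al.} \cite{KST13} for monotone functions, without their distinction between big and small elements.
\item Our argument needs the rounding to be independent.
We therefore make no claim about the matroid extension in \cite{MSSU19}, which uses dependent rounding.
\end{enumerate}

\vspace{5pt}
\noindent{\bf Our Techniques:}
The algorithms of \cite{CVZ10,KST13,MSSU19} all enumerate a few elements, solve a continuous relaxation, and round.
All of them control the packing constraints by upper tail bounds, which require the elements to be small, and so they must dispose of the large ones.
This is delicate when there are covering constraints, since a discarded element may be needed for covering.
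The solution in \cite{MSSU19} is to guess how much $O$ covers each covering constraint, to split the constraints of both kinds into critical and non-critical ones, and to remove large elements both before and after the rounding.
One then has to bound the number of elements removed from the sample, and the harm this does to the objective and to the covering constraints.

We need none of these steps, because we do not ask the packing constraints to hold with high probability.
Scale the fractional solution by $1-\delta$ and round it independently.
By Markov's inequality each packing constraint holds with probability at least $\delta$.
These events are positively correlated, so all of them hold with probability at least $\delta^p$.
This is small, but it is a constant that \emph{does not depend on how many elements were guessed}.
The other requirements are lower bounds on $c+1$ monotone submodular functions, namely $f$ and the rows of $\bC$.
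If we guess $k$ greedily chosen elements of $O$ for each of them, then each falls noticeably below its mean with probability only $\e^{-\delta^2k/2}$.
For a large enough constant $k$, these bad events together have probability less than $\delta^p$.

The individual tools are known.
Guessing a greedy prefix of $O$ goes back to \cite{KMN99,S04}, and it is used to make marginal values small in \cite{CVZ10,KST13,MSSU19}.
In \cite{MSSU19} it is also applied to several objectives at once, and Bajpai {\em et al.} \cite{BCK25} use greedy selection for the same purpose with submodular covering constraints.
The idea of bounding the probability of feasibility by a correlation inequality, and comparing this bound with a lower tail estimate, is due to Srinivasan \cite{Sri99}, who applied it to packing integer programs.
Markov's inequality is also used in contention resolution for knapsack constraints \cite{CVZ14}, where it costs a constant factor in the approximation.
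Our contribution is the observation that, after enumeration, Srinivasan's comparison succeeds with Markov's inequality alone on the packing side, at an arbitrarily small loss.

\section{Preliminaries}\label{sec:prelim}

The function $f$ is accessed through a value oracle.
Running times count oracle queries and arithmetic operations, and they omit the polynomial dependence on the encoding length that comes from solving linear programs.
For a set function $h$ we write $h_A(\ell)\triangleq h(A\cup\{\ell\})-h(A)$ and call these numbers the \emph{marginal values} of $h$.
For $U\subseteq\cN$ and $\bx\in[0,1]^U$, the notation $R\sim\bx$ means that $R$ contains each $\ell\in U$ independently with probability $x_\ell$.
The \emph{multilinear extension} of $h:2^U\to\R_+$ is $H(\bx)\triangleq\E[h(R)]$, where $R\sim\bx$.

We use three standard facts.
The first two are also the tools of \cite{MSSU19}.
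Appendix~\ref{app:tools} proves all three in the form stated here, so nothing needs to be taken on trust.
The first is the continuous greedy algorithm, stopped at time $\tau$.

\begin{theorem}[Calinescu {\em et al.} \cite{CCPV11}; see also \cite{FNS11}]\label{thm:greedy}
Let $h:2^U\to\R_+$ be monotone and submodular with marginal values at most $M$.
Let $\cQ\subseteq[0,1]^U$ be a non-empty polytope given by a list of inequalities, and let $\tau\in(0,1]$.
A randomized polynomial time algorithm finds $\bv\in\cQ$ such that, with probability at least $3/4$,
\[
H(\tau\bv)\ge(1-\e^{-\tau})\,h(T)-M\qquad\text{for every $T\subseteq U$ with $\one_T\in\cQ$.}
\]
\end{theorem}

\begin{theorem}[Chekuri {\em et al.} {\cite[Theorem~1.3]{CVZ09}}]\label{thm:tail}
Let $h:2^U\to\R_+$ be monotone and submodular with marginal values at most $M$, where $M>0$.
Let $R\sim\bx$, $\mu=\E[h(R)]$ and $\delta\in(0,1)$.
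Then $\Pr[h(R)\le(1-\delta)\mu]\le\exp(-\delta^2\mu/(2M))$.
\end{theorem}

\begin{theorem}[Harris \cite{H60}]\label{thm:harris}
If $\varphi,\psi:2^U\to\R$ are both non-increasing with respect to inclusion and $R\sim\bx$, then $\E[\varphi(R)\psi(R)]\ge\E[\varphi(R)]\,\E[\psi(R)]$.
\end{theorem}

\section{The Algorithm for the \PCSM{} Problem}\label{sec:algorithm}

Write $P_i(S)\triangleq(\bP\one_S)_i$ and $C_j(S)\triangleq(\bC\one_S)_j$.
Let $\cG\triangleq\{f,C_1,\dots,C_c\}$ be the collection of functions that we want to be large.
All of them are non-negative, monotone and submodular.
We set
\begin{equation}\label{eq:parameters}
\delta\triangleq\frac{\eps}{3}
\qquad\text{and}\qquad
k\triangleq\left\lceil\frac{2}{\delta^2}\ln\frac{2(c+1)}{\delta^{p}}\right\rceil,
\end{equation}
so that $(c+1)\,\e^{-\delta^2k/2}\le\delta^p/2$ and $1/k\le\delta$.

\vspace{5pt}
\noindent{\bf Preprocessing -- Enumeration of Greedy Prefixes:}
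A \emph{guess} is a set $D\subseteq\cN$ of at most $(c+1)k$ elements, which will be put in the solution.
The other elements that remain available are
\[
\cN_D\triangleq\left\{\ell\in\cN\setminus D:\ g_D(\ell)\le g(D)/k\ \text{ for all } g\in\cG\right\}.
\]
Note that the packing matrix plays no role here.

\begin{defn}\label{def:correct}
A guess $D$ is \emph{correct} if $D\subseteq O\subseteq D\cup\cN_D$.
\end{defn}

\begin{lemma}\label{lem:guess}
A correct guess exists.
\end{lemma}

\begin{proof}
If $|O|\le k$, take $D=O$.
Otherwise, for each $g\in\cG$ build a set $A^g\subseteq O$ from the empty set in $k$ steps, each time adding a new element of $O$ with the largest marginal value for $g$.
Let $D\triangleq\bigcup_{g\in\cG}A^g$.
An element $\ell\in O\setminus D$ was a candidate in every step of the construction of $A^g$.
By submodularity, each of these $k$ steps therefore gained at least $g_D(\ell)$.
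Hence $k\cdot g_D(\ell)\le g(A^g)\le g(D)$ for all $g\in\cG$, that is, $\ell\in\cN_D$.
\end{proof}

\vspace{5pt}
\noindent{\bf Randomized Rounding:}
Given a guess $D$ and $g\in\cG$, define the residual function $\tilde g(A)\triangleq g(D\cup A)$ for $A\subseteq\cN_D$.
It is non-negative, monotone and submodular.
By submodularity and the definition of $\cN_D$, its marginal values are at most $g(D)/k$.
The residual polytope is
\[
\cQ_D\triangleq\left\{\bv\in[0,1]^{\cN_D}:\ \bP(\one_D+\bv)\le\one_p,\ \ \bC(\one_D+\bv)\ge\one_c\right\},
\]
where $\bv$ is padded with zeros outside $\cN_D$.
The whole algorithm is as follows.

\medskip
\begin{algorithm}[H]
\caption{$(f,\cN,\bP,\bC)$}\label{alg:main}
\ForEach{guess $D$ with $\cQ_D\ne\emptyset$}{
Apply Theorem~\ref{thm:greedy} to $\tilde f$ and $\cQ_D$ with $\tau=1-\delta$, and let $\bv\in\cQ_D$ be the result.\\
Draw $\lceil 4\delta^{-p}\rceil$ independent samples $R\sim(1-\delta)\bv$, and record $D\cup R$ for each of them.
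}
Among the recorded sets $S$ with $\bP\one_S\le\one_p$ and $\bC\one_S\ge(1-\eps)\one_c$, return one that maximizes $f(S)$. If there is none, report failure.
\end{algorithm}
\medskip

The next lemma analyzes a single sample.

\begin{lemma}\label{lem:rounding}
Let $D$ be a guess, $\bv\in\cQ_D$, $R\sim(1-\delta)\bv$ and $S=D\cup R$.
With probability at least $\delta^p/2$, both of the following hold:
$(1)$~$\bP\one_S\le\one_p$; and
$(2)$~$g(S)\ge(1-\delta)\,\E[g(S)]$ for all $g\in\cG$.
\end{lemma}

\begin{proof}
Let $r_i\triangleq1-P_i(D)$, so that the $i$th packing constraint reads $P_i(R)\le r_i$.
Since $\bv\in\cQ_D$, we have $0\le\E[P_i(R)]\le(1-\delta)r_i$.
Markov's inequality gives $\Pr[P_i(R)\le r_i]\ge\delta$.
(If $r_i=0$, then $P_i(R)=0$ almost surely.)
The indicators of these $p$ events are non-increasing functions of $R$, and so are their products.
Repeated use of Theorem~\ref{thm:harris} shows that $(1)$ holds with probability at least $\delta^p$.

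Now fix $g\in\cG$.
If $g(D)=0$, then all marginal values of $\tilde g$ vanish and $g(S)=0$ always.
Otherwise apply Theorem~\ref{thm:tail} to $\tilde g$ with $M=g(D)/k$.
By monotonicity $\mu=\E[g(S)]\ge g(D)=kM$.
In both cases,
\[
\Pr\bigl[g(S)<(1-\delta)\,\E[g(S)]\bigr]\le\e^{-\delta^2k/2}.
\]
By the union bound and \eqref{eq:parameters}, $(2)$ fails with probability at most $\delta^p/2$.
So $(1)$ and $(2)$ hold together with probability at least $\delta^p-\delta^p/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be a correct guess, which exists by Lemma~\ref{lem:guess}.
Then $\one_{O\setminus D}\in\cQ_D$, so Algorithm~\ref{alg:main} examines $D$.
Moreover $\tilde f(O\setminus D)=f(O)$, and the marginal values of $\tilde f$ are at most $f(D)/k\le\delta f(O)$.
By Theorem~\ref{thm:greedy}, with probability at least $3/4$ the vector $\bv$ is such that a sample $S=D\cup R$ satisfies
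\[
\E[f(S)]\ge\bigl(1-\e^{-(1-\delta)}-\delta\bigr)f(O)\ge(1-1/\e-2\delta)f(O).
\]
Fix such a $\bv$.
Since $\bv\in\cQ_D$, we also have
\[
\E[\bC\one_S]=\bC\bigl(\one_D+(1-\delta)\bv\bigr)\ge(1-\delta)\one_c .
\]
A sample that has both properties in Lemma~\ref{lem:rounding} therefore satisfies
\[
\bP\one_S\le\one_p,\qquad
\bC\one_S\ge(1-\delta)^2\,\one_c\ge(1-\eps)\one_c,\qquad
f(S)\ge(1-1/\e-3\delta)f(O).
\]
Recall that $3\delta=\eps$.
If such a sample is recorded, then the returned set has the required properties.
The probability that none is recorded is at most $(1-\delta^p/2)^{4\delta^{-p}}\le\e^{-2}<1/4$.
Altogether, the algorithm succeeds with probability at least $1/2$.

There are at most $(n+1)^{(c+1)k}$ guesses.
Each costs polynomial time and $O(\delta^{-p})$ samples.
For constant $p$ and $c$ we have $k=O(\eps^{-2}\log(1/\eps))$, which gives the stated running time.
\end{proof}

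\appendix

\section{Proofs of the Standard Tools}\label{app:tools}

The arguments in this appendix are the usual ones, following \cite{CCPV11,CVZ09,H60}, and we claim no novelty for them.
The first also confirms that the polytope in Theorem~\ref{thm:greedy} need not be down-closed.

\subsection{Continuous Greedy}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
If $M=0$, then $h$ is constant and any $\bv\in\cQ$ works, so assume $M>0$.
Let $m=2n^2$, $\sigma=\tau/m$ and $\bx^0=\mathbf{0}$.
For $t=0,\dots,m-1$ do the following.
Define $\omega^t_\ell\triangleq\E[h_R(\ell)]$ for $R\sim\bx^t$, and let $w^t_\ell$ be the average of $32n^5$ fresh samples of $h_R(\ell)$.
Find $\bv^t\in\cQ$ maximizing $\bw^t\cdot\bv^t$ by linear programming, and set $\bx^{t+1}=\bx^t+\sigma\bv^t$.
Return $\bv=\frac1m\sum_t\bv^t$.
Then $\bv\in\cQ$ by convexity, and $\bx^m=\tau\bv$.

Each sample lies in $[0,M]$, so its variance is at most $M^2/4$.
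By Chebyshev's inequality, an estimate is off by more than $M/(4n)$ with probability at most $1/(8n^3)$.
There are at most $2n^3$ estimates, so with probability at least $3/4$ none is off by that much.
Assume this, and fix $T$ with $\one_T\in\cQ$.
For $R\sim\bx^t$, the choice of $\bv^t$, submodularity and monotonicity give
\begin{equation}\label{eq:direction}
\bg^t\cdot\bv^t\ge\bg^t\cdot\one_T-\frac M2\ge\E[h(R\cup T)-h(R)]-\frac M2\ge h(T)-H(\bx^t)-\frac M2 .
\end{equation}
Let $Z\sim\sigma\bv^t$ be independent of $R$.
The set $R\cup Z$ contains each $\ell$ independently with probability at most $x^{t+1}_\ell$.
Also $\Pr[Z=\{\ell\}]\ge\sigma v^t_\ell(1-n\sigma)$.
Hence, by monotonicity,
\[
H(\bx^{t+1})-H(\bx^t)\ge\E[h(R\cup Z)-h(R)]\ge\sigma(1-n\sigma)\,\bg^t\cdot\bv^t\ge\sigma\Bigl(\bg^t\cdot\bv^t-\frac M2\Bigr).
\]
The last step uses $\bg^t\cdot\bv^t\le nM$ and $n^2\sigma\le1/2$.
Put $a=h(T)-M$.
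Together with \eqref{eq:direction} we obtain $a-H(\bx^{t+1})\le(1-\sigma)(a-H(\bx^t))$.
If $a\ge0$, this yields $H(\bx^m)\ge(1-(1-\sigma)^m)a\ge(1-\e^{-\tau})h(T)-M$.
If $a<0$, the claimed bound is negative and holds trivially.
\end{proof}

\subsection{Correlation and Concentration}

\begin{proof}[Proof of Theorem~\ref{thm:harris}]
We use induction on $|U|$, the case $U=\emptyset$ being trivial.
Pick $\ell\in U$ and let $R'=R\setminus\{\ell\}$.
Put $\varphi_0=\E[\varphi(R')]$ and $\varphi_1=\E[\varphi(R'\cup\{\ell\})]$, and define $\psi_0,\psi_1$ in the same way.
By the induction hypothesis,
\begin{align*}
\E[\varphi(R)\psi(R)]&\ge(1-x_\ell)\varphi_0\psi_0+x_\ell\varphi_1\psi_1\\
&=\E[\varphi(R)]\,\E[\psi(R)]+x_\ell(1-x_\ell)(\varphi_0-\varphi_1)(\psi_0-\psi_1).
\end{align*}
The last term is non-negative, since $\varphi_0\ge\varphi_1$ and $\psi_0\ge\psi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
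Scale $h$ so that $M=1$, and number the elements of $U$ as $1,\dots,|U|$.
Let $\theta=1-\delta$, $R_\ell=R\cap\{1,\dots,\ell\}$ and $\Delta_\ell=h_{R_{\ell-1}}(\ell)\in[0,1]$.
Convexity gives $\theta^{\Delta_\ell}\le1-\delta\Delta_\ell$.
Both $\theta^{h(R_{\ell-1})}$ and $\Delta_\ell$ are non-increasing functions of $R_{\ell-1}$.
Averaging over whether $\ell\in R$, and then applying Theorem~\ref{thm:harris}, we get
\[
\E\bigl[\theta^{h(R_\ell)}\bigr]
\le\E\bigl[\theta^{h(R_{\ell-1})}(1-\delta x_\ell\Delta_\ell)\bigr]
\le\E\bigl[\theta^{h(R_{\ell-1})}\bigr]\exp\bigl(-\delta x_\ell\E[\Delta_\ell]\bigr).
\]
Since $\theta^{h(\emptyset)}\le\e^{-\delta h(\emptyset)}$ and $\mu=h(\emptyset)+\sum_\ell x_\ell\E[\Delta_\ell]$, it follows that $\E[\theta^{h(R)}]\le\e^{-\delta\mu}$.
By Markov's inequality and the bound $\theta\ln\theta\ge-\delta+\delta^2/2$,
\[
\Pr[h(R)\le\theta\mu]\le\theta^{-\theta\mu}\,\e^{-\delta\mu}\le\e^{-\delta^2\mu/2}.\qedhere
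\]
\end{proof}

\end{document}
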